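# Rounding the weighted Nash welfare relaxation with one matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Hu and Li showed that their compact convex program for weighted Nash social welfare can be rounded with a loss of at most $e^{1/e}$. We give a one-page proof. After each agent's values are suitably rescaled, a single additive score bounds the convex objective from above. On every bundle that the rounding can produce, the same score exceeds the logarithm of the bundle's value by at most $1/e$. The rounding is therefore one maximum-weight bipartite matching, and the proof uses no outside result beyond textbook bipartite matching.

## 1. The theorem, earlier work, and what is new

There are agents $i\in N$ with weights $w_i>0$ summing to $1$, and items $j\in M$. Some agent–item pairs are allowed, and each allowed pair has a value $v_{ij}>0$. Every agent and every item lies in an allowed pair, and all sums run over allowed pairs.

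An *allocation* $(S_i)_{i\in N}$ gives each item to an agent allowed to receive it. Its *Nash social welfare* is $\prod_i v_i(S_i)^{w_i}$, where $v_i(S)=\sum_{j\in S}v_{ij}$.

A vector $x\ge0$ is *feasible* if $\sum_i x_{ij}=1$ for every item and $\sum_j x_{ij}\ge1$ for every agent. For feasible $x$, choose a *water level* $h_i>0$ with

$$\sum_j x_{ij}\min\{v_{ij}/h_i,\,1\}=1. \tag{1}$$

One exists because the left side is continuous in $h_i$, is at least $1$ for small $h_i$, and tends to $0$ as $h_i\to\infty$. The convex program of Feng, Hu and Li [FHL26] maximizes

$$F(x)=\sum_i w_if_i(x_i),\qquad f_i(x_i)=\ln h_i+\sum_{j:\,v_{ij}>h_i}x_{ij}\ln\frac{v_{ij}}{h_i}, \tag{2}$$

over feasible $x$. It relaxes the logarithm of the Nash social welfare. Their main result is the following.

**Theorem 1** ([FHL26, Theorem 1.1]). *Given any feasible $x$, one can find in deterministic polynomial time an allocation with*

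$$\prod_i v_i(S_i)^{w_i}\ \ge\ e^{-1/e}\,e^{F(x)}.$$

*In particular, the integrality gap of the program is at most $e^{1/e}$.*

### Earlier work

Barman, Krishnamurthy and Vaish [BKV18] obtained the ratio $e^{1/e}+\varepsilon$ for equal weights. They proved that, for identical agents, every allocation that is envy-free up to one item (EF1) is $e^{1/e}$-approximate. Feng and Li [FL25] extended the ratio to arbitrary weights. They rounded a configuration LP using the slots of Shmoys and Tardos [ST93] and reduced the analysis to the EF1 theorem.

Viswanathan [V26] has since obtained a ratio slightly below $e^{1/e}$ for equal weights. That work uses the configuration LP and builds on the same reduction. For the program (2), the constant $e^{1/e}$ is best possible [CDG+17, FHL26].

The simplest proof of Theorem 1 that I know of is the one in [FHL26, §§2.4, 2.5, 4, 5]. It has four stages.

1. Build the slots and decompose $x$ into a lottery over matchings.
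2. Clone each agent and her items, turning her lottery into an EF1 allocation of an auxiliary instance.
3. Make some of the items divisible, and use an exchange argument and water-filling to identify the logarithm of the resulting optimum with $f_i(x_i)$.
4. Apply the EF1 theorem. Its proof there uses a second, different passage to divisible items, a second water-filling optimum, and a concavity estimate over the agents below the water level.

### What is new

The theorem is not new, but the proof and the choice of matching are. We keep the slots and remove the lottery, the auxiliary instances, the analysis of their optima, and the EF1 theorem. They are replaced by an inequality about a single bundle (Lemma 3).

The idea is to bound $f_i$ by an affine function that is chosen from the slots and need not touch $f_i$ at $x_i$. With the right choice, the loss is at most $1/e$ for *every* possible bundle, so only a linear optimization problem remains. The algorithm never computes a water level.

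The slots and their interlacing property are due to [ST93]. Lemma 2 below is one of the affine upper bounds of [FHL26, Lemma 3.1], and we prove it directly. The number $\psi_i$ below plays the role that the poorest agent's value plays in the EF1 proofs of [BKV18, FHL26].

## 2. The proof

We use the integrality of the bipartite matching polytope, together with any algorithm for weighted bipartite matching [Sch03, Chapters 17–18].

**Fact.** *Let $z\ge0$ be a vector on the edges of a bipartite graph, with sum at most $1$ at each vertex. Call a vertex* full *if its sum is exactly $1$, and call a matching* admissible *if it covers every full vertex. Then $z$ is a convex combination of admissible matchings. Hence, for any edge weights $c$, a maximum-weight admissible matching has weight at least $c\cdot z$. Such a matching can be found in polynomial time.*

Define the *score* of a value $t>0$ by

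$$p(t)=\max_{0<u\le1}\,u\ln\frac tu=\begin{cases}t/e,& t\le e,\\ \ln t,& t\ge e.\end{cases} \tag{3}$$

The two expressions agree because $u\ln(t/u)$ increases up to $u=t/e$, where it equals $t/e$, and then decreases. This also shows that $p(t)\le t/e$ for all $t$.

The two lemmas concern one agent, so we drop the index $i$.

**Lemma 2.** $\ f(x)\le\sum_j x_j\,p(v_j)$.

*Proof.* Put $u_j=\min\{v_j/h,1\}$. Then $\sum_j x_ju_j=1$ by (1), and $v_j/u_j=\max\{v_j,h\}$. Since $u_j=1$ when $v_j>h$, definition (2) reads

$$f(x)=\sum_j x_j\,u_j\ln\frac{v_j}{u_j}. \tag{4}$$

Now apply (3). ∎

**Lemma 3.** *If a bundle $S$ contains an item $g$ with $v(S\setminus\{g\})\le1\le v(S)$, then*

$$\sum_{j\in S}p(v_j)\le\ln v(S)+\frac1e .$$

*Proof.* Let $a=v_g$ and $V=v(S)$. The left side is at most $p(a)+(V-a)/e$.

If $a\ge e$, this is at most $\ln a+1/e\le\ln V+1/e$.

If $a<e$, it equals $V/e$, and $1\le V\le e+1$. The inequality $V/e\le\ln V+1/e$ holds at both ends of this interval, so it holds throughout by concavity of $\ln$. ∎

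**Proof of Theorem 1.**

*Slots.* For each agent $i$, lay out the items with $x_{ij}>0$ as consecutive intervals of lengths $x_{ij}$, starting at $0$, in nonincreasing order of $v_{ij}$. Her $k$-th *slot* is the interval $[k-1,k]$. Join a slot to an item if they overlap in positive length, and let $z$ on that edge be this length.

Every item is full. Agent $i$'s first $\ell=\lfloor\sum_jx_{ij}\rfloor\ge1$ slots are full, and none of her slots after slot $\ell+1$ has an edge.

*Scaling.* For $k\le\ell$, let $m_k$ be the least value $v_{ij}$ of an item joined to her slot $k$. Divide all her values by

$$\psi_i=m_1+\dots+m_\ell>0 .$$

This divides $h_i$ by $\psi_i$ and subtracts $\ln\psi_i$ from both $f_i(x_i)$ and $\ln v_i(S_i)$, so the claim is unchanged. We may therefore assume that $m_1+\dots+m_\ell=1$ for every agent.

*Matching.* Give each edge between a slot of agent $i$ and an item $j$ the weight $w_i\,p(v_{ij})$. Take a maximum-weight admissible matching, and let $S_i$ be the set of items matched to slots of $i$. Every item is full, so this is an allocation.

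Let $a_k$ be the value that agent $i$ receives in slot $k$, with $a_{\ell+1}=0$ if that slot is unmatched. The items were sorted, so

$$a_1\ge m_1\ge a_2\ge m_2\ge\dots\ge a_\ell\ge m_\ell\ge a_{\ell+1}.$$

Thus $a_2+\dots+a_{\ell+1}\le1\le v_i(S_i)$, and Lemma 3 applies to $S_i$. By Lemma 2, the Fact and Lemma 3, in that order,

$$F(x)\ \le\ \sum_i w_i\sum_j x_{ij}\,p(v_{ij})\ \le\ \sum_i w_i\sum_{j\in S_i}p(v_{ij})\ \le\ \sum_i w_i\ln v_i(S_i)+\frac1e .$$

Exponentiating gives the bound. The algorithm consists of sorting and one matching computation, on a graph with $|M|$ items and at most $|M|+|N|$ slots. ∎

The edge weights involve logarithms. The appendix checks that, for rational input, polynomially many bits of precision suffice, with no loss in the constant.

## 3. By-products

Nothing in this section is needed for Theorem 1. The same ingredients give short proofs of several related results in [FHL26].

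**The program is a concave relaxation.** Applying Lemma 2 to the values $v_{ij}/\psi$ gives "$\le$" in

$$f_i(x_i)=\min_{\psi>0}\Big(\ln\psi+\sum_j x_{ij}\,p(v_{ij}/\psi)\Big). \tag{5}$$

Equality holds at $\psi=h_i/e$, because each $u_j$ in (4) is then the maximizer in (3). So $f_i$ is independent of the choice of $h_i$, and it is concave as a minimum of affine functions. If $x_i$ is the indicator vector of a nonempty bundle $S$, then $h_i=v_i(S)$ satisfies (1), and $f_i(x_i)=\ln v_i(S)$.

**The guarantee for each agent.** The algorithm of [FL25, FHL26] draws a random admissible matching with marginals $z$. Lemma 3 applies to every outcome, and $\Pr[j\in S_i]=x_{ij}$. With the scaling of Section 2, every agent therefore has

$$\mathbb E\ln v_i(S_i)\ \ge\ \sum_jx_{ij}\,p(v_{ij})-\frac1e\ \ge\ f_i(x_i)-\frac1e .$$

**The EF1 theorem of [BKV18].** Suppose $n$ agents have equal weights and the same positive values $v_j$. Let $(S_i)$ be EF1, meaning that removing the best item from any nonempty bundle leaves value at most $\psi=\min_iv(S_i)$.

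If $\psi=0$, there are fewer than $n$ items and the optimum is $0$. Otherwise scale so that $\psi=1$, and let $(T_i)$ be any allocation with nonempty bundles. Lemma 2 for the indicator vectors of the $T_i$, and Lemma 3 for the $S_i$, give

$$\sum_i\ln v(T_i)\ \le\ \sum_{j\in M}p(v_j)\ \le\ \sum_i\ln v(S_i)+\frac ne .$$

**The spending-restricted program.** Let $w_i=1/n$ for all $i$. The program of [CDG+17] maximizes

$$G(b)=\frac1n\Big(\sum_{i,j}b_{ij}\ln v_{ij}-\sum_jq_j\ln q_j\Big)$$

subject to $b\ge0$, $\sum_jb_{ij}=1$ and $q_j:=\sum_ib_{ij}\le1$, where $0\ln0=0$.

**Proposition 4** ([FHL26, Theorem 1.2]). *For equal weights, the two programs have the same optimal value.*

The first direction below is essentially that of [FHL26]. The second avoids their use of the market equilibrium prices of [CG18].

*Proof.* Given feasible $x$, put $u_{ij}=\min\{v_{ij}/h_i,1\}$ and $b_{ij}=x_{ij}u_{ij}$. Then $b$ is feasible by (1). Convexity of $u\ln u$ gives $q_j\ln q_j\le\sum_ix_{ij}u_{ij}\ln u_{ij}$. By (4), $G(b)\ge F(x)$.

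Conversely, given feasible $b$, put $x_{ij}=b_{ij}/q_j$ when $q_j>0$. Give each remaining item wholly to any agent allowed to receive it. Then $x\ge b$, so $x$ is feasible. For every $i$ and every $\psi>0$, (3) and $p\ge0$ give

$$\sum_{j:\,q_j>0}b_{ij}\ln\frac{v_{ij}}{q_j}
=\ln\psi+\sum_{j:\,q_j>0}x_{ij}\,q_j\ln\frac{v_{ij}/\psi}{q_j}
\le\ln\psi+\sum_jx_{ij}\,p(v_{ij}/\psi).$$

By (5), the left side is at most $f_i(x_i)$. Averaging over $i$ gives $G(b)\le F(x)$. ∎

## Appendix: finite precision

Let $v,w,x$ be rational. The slots and the scaling are computed exactly. After scaling, choose a positive integer $D$ of polynomial bit length such that every $Dv_{ij}$ is an integer and $\sum_jv_{ij}\le D$ for every $i$. Put $\delta=1/(10D)$.

Consider a bundle arising from an admissible matching. Let $V\ge1$ be its value, $a$ its largest item value, and $P$ its total score. If $V=1$, then $P=1/e$. Otherwise $V\ge1+1/D$, and we claim that

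$$\frac1e+\delta\ \le\ P\ \le\ \ln V+\frac1e-\delta. \tag{6}$$

- If $a<e$, then $P=V/e$, which gives the lower bound. The upper bound follows from concavity on $[1,e+1]$:
$$\ln V\ge(V-1)\frac{\ln(e+1)}e\ge(V-1)\Big(\frac1e+\frac1{10}\Big).$$
- If $a\ge e$, then $P\ge1$, which gives the lower bound. With $r=V-a\in[0,1]$, the upper bound follows from
$$\ln V+\frac1e-P\ \ge\ \ln\frac Va+\frac{1-r}e\ \ge\ \frac rV+\frac{1-r}V\ \ge\ \frac1D.$$

Let $\eta=\delta\min_iw_i$. Run the matching algorithm with rational edge weights within $\eta/(3|M|)$ of the true ones, which can be computed in polynomial time. Every admissible matching has $|M|$ edges. So the true weight $W$ of the output satisfies $W>W^*-\eta$, where $W^*\ge F(x)$ is the true maximum.

If some output bundle has value above $1$, then (6) gives

$$\sum_iw_i\ln v_i(S_i)+\frac1e\ \ge\ W+\eta\ >\ F(x).$$

Otherwise $W=1/e$, so $W^*<1/e+\eta$. By the lower bound in (6), every bundle of a maximum-weight admissible matching then has value $1$. Hence $W^*=W$, the output has exactly maximum weight, and Section 2 applies unchanged.
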